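\documentclass[preprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\title{Chemical reactions with finite rates and unequal diffusions in
two-dimensional Navier-Stokes flow: The initial regime and its end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a network of chemical reactions stirred by a smooth, statistically
stationary two-dimensional flow. The reactants start in separate stripes, the
rate constants are finite, and the species have different diffusions of order
$\kappa$, so that the problem does not reduce to a passive tracer. We prove
that the concentration fields are approximated in the mean by the
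one-dimensional lamellar model, solved along each Lagrangian trajectory. Let
$\Lambda(p)$ be the growth rate of the $p$-th moment of the stretching. The
approximation holds up to any fixed fraction of the time
$T_*=\ln(1/\kappa)/2\Lambda'(1)$, provided that the kinetics amplify
perturbations at a rate of at most $\Lambda(1)$. This condition is met, for all
rate constants, by any set of bimolecular reactions with inert products. For a
single such reaction we obtain the prefactor of the $\kappa^{1/2}$ law in the
fast limit, for any ratio of the diffusions. We also show that at all times of
order $\ln(1/\kappa)$ the mean product is
$\kappa^{o(1)}\min_{0\le p\le1}\kappa^{p/2}e^{\Lambda(p)t}$ under the usual large
deviation assumption. The $\kappa^{1/2}$ law therefore ends at $T_*$.
\end{abstract}

\maketitle

\section{Introduction}

When a reaction is fed by stirring, the amount of product depends on a
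diffusion $\kappa$ which, in an atmospheric model, is set by the grid. For the
deactivation of chlorine at the edge of the Arctic vortex, Tan \emph{et al.}
\cite{Tan} proposed a power law in $\kappa$ whose exponent decreases with time.
Wonhas and Vassilicos \cite{WV} connected this exponent to the box counting
dimension of the contact line between the reactants. Ait-Chaalal, Bourqui and
Bartello \cite{ABB,ABB2} examined the stage in which this line is still a
material curve. Using Lagrangian straining theory \cite{Antonsen,BF,Tsang},
they expressed the chemical speed through the stretching histories of fluid
parcels. They found that it is proportional to $\kappa^{1/2}$ and grows at the
same rate $\lambda_1$ as the mean length of the line, and they tested this
against simulations. Their derivation is formal, and its time span is only
estimated. It also rests on two idealizations, an infinite reaction rate and
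equal diffusions, which make the difference of the reactants a passive tracer.

The closest rigorous result that we know of is due to Schilling, Karrasch and
Junge \cite{SKJ}. For a passive tracer on a fixed time interval, they proved
that the leakage through a material surface is $\sqrt{\kappa/\pi}$ times a
generalized area, up to $o(\sqrt\kappa)$. A fixed interval does not reach the
merging of filaments, and the proof uses the stochastic representation of a
linear equation. With finite rates or several reactions, the usual tool is the
lamellar model \cite{Ranz,ORM}, which is related to the flamelet equations of
combustion \cite{Peters,BM} and underlies the reactive strip method
\cite{strip}. Its validity is not automatic. Lamellae aggregate \cite{Heyman},
and Cox \cite{Cox} found that several lamellar models misjudge the yield of a
competitive-consecutive reaction. We have not found a proof of the model for
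nonlinear chemistry in a chaotic flow.

Here we give such a proof, with an error bound (Theorem~\ref{T:main}). It
allows finite rates, unequal diffusions and several reactions, and it covers
times of order $\ln(1/\kappa)$. The flow need not be hyperbolic, mixing or
short-correlated in time. For one bimolecular reaction we then extend the
formula of \cite{ABB} to unequal diffusions (Theorem~\ref{T:fast}), determine
the time at which it fails, and obtain the law that replaces it
(Theorem~\ref{T:late}).

Three known techniques enter the proof. The approximation of a flow by
polynomials on small sets goes back to Yomdin \cite{Yomdin}. One-dimensional
solutions are compared by doubling the variables \cite{Kuznetsov,CG}, with a
choice of cross term borrowed from the coupling of diffusions \cite{LR}. The
global error is bounded through local comparisons with exact solutions, as in
Bressan's work on conservation laws \cite{Bressan}.

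Section II sets out the chemistry, the flow and the lamellar model. Section III
contains the theorems and their proofs, and section IV summarizes them and
lists their limitations.

\section{Methodology}

\subsection{The chemistry}

The concentrations $C=(C_1,\dots,C_m)$ obey, in the bi-periodic domain
$[-\pi,\pi]^2$,
\begin{equation}\label{E:pde}
\partial_tC_i+u\cdot\nabla C_i=\kappa d_i\nabla^2C_i+f_i(C),
\qquad 0<d_*\le d_i\le1 .
\end{equation}
We write $|C|=\sum_i|C_i|$ and $\eps=\sqrt\kappa$, and an over-bar is a domain
average. The kinetics $f$ are continuously differentiable on a box
$Q=\prod_i[0,C_i^{\max}]$, with $f_i\ge0$ where $C_i=0$ and $f_i\le0$ where
$C_i=C_i^{\max}$. Solutions then stay in $Q$. Let $\mu\ge0$ be such that
\begin{equation}\label{E:mu}
\frac{\partial f_j}{\partial C_j}
+\sum_{i\ne j}\Big|\frac{\partial f_i}{\partial C_j}\Big|\le\mu
\quad\text{on $Q$, for every $j$.}
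\end{equation}
Such a number always exists, and it can be much smaller than the reaction
rates. Inert products are left out of $C$ in the following examples.
\begin{itemize}
\item For $A+B\to$ product, $f_A=f_B=-kC_AC_B$ and $\mu=0$ for every $k$.
\item For any set of parallel bimolecular reactions,
$f_i=-C_i\sum_jk_{ij}C_j$ with $k_{ij}=k_{ji}\ge0$, and again $\mu=0$.
\item For $A+B\to R$, $R+B\to$ product, with rate constants $k_1$ and $k_2$,
the box with sides $A_0$, $B_0$ and $k_1A_0/k_2$ is admissible and
$\mu=k_1\max(A_0,B_0)$.
\end{itemize}

The initial state is made of two stripes of unreactive mixtures $C^\pm\in Q$,
with $f(C^\pm)=0$:
\begin{equation}\label{E:init}
C(0,x)=C^0(n\cdot x-\zeta),\qquad
C^0(\xi)=C^\pm\ \text{ for }0<\pm\xi<\pi .
\end{equation}
Here $C^0$ is $2\pi$-periodic, $n$ is a coordinate unit vector and $\zeta$ is
an offset. This is the sharp gradient configuration of \cite{ABB}.

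Integrating \eqref{E:mu} along a segment of $Q$ gives
\begin{equation}\label{E:sign}
\sum_i\operatorname{sgn}(C_i-V_i)\,[f_i(C)-f_i(V)]\le\mu|C-V| .
\end{equation}
Let $C$ solve \eqref{E:pde}, and let $V$ solve it with another velocity
$\tilde u$. Kato's inequality $\operatorname{sgn}(v)\nabla^2v\le\nabla^2|v|$ and
\eqref{E:sign} give, for a weight $\psi\ge0$,
\begin{equation}\label{E:kato}
\frac{d}{dt}\int\psi|C-V|\le
\sum_i\int|C_i-V_i|\,(\partial_t+u\cdot\nabla+\kappa d_i\nabla^2+\mu)\psi
+\int\psi\,|u-\tilde u|\,|\nabla V| .
\end{equation}
In particular, two solutions in the same flow satisfy
\begin{equation}\label{E:contr}
\overline{|C-V|}(t)\le e^{\mu(t-s)}\,\overline{|C-V|}(s),\qquad t\ge s .
\end{equation}

\subsection{The flow}

\subsubsection{The velocity field}

We take an ensemble of incompressible velocity fields whose law is invariant
under time shifts. Each spatial derivative of $u$ is bounded, uniformly in time
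and over the ensemble, and $S\ge1$ is a bound on $\|\nabla u\|$. The forced and
damped Navier-Stokes equations of \cite{ABB} provide an example: their
attractor is bounded in every Sobolev space \cite{Temam}, so any invariant
measure gives such an ensemble. A smooth time-periodic flow with a random phase
is another example.

Let $X_{s,\sigma}(y)$ be the position at time $\sigma$ of the parcel that is at
$y$ at time $s$, viewed in $\mathbb R^2$, and let $X_s=X_{s,0}$. These maps
preserve area. Differentiating the trajectory equation and using induction on
$l$ gives
\begin{equation}\label{E:deriv}
\|\nabla X_{s,\sigma}\|\le e^{S|s-\sigma|},\qquad
\|\nabla^lX_{s,\sigma}\|\le c_l\,e^{lS|s-\sigma|}.
\end{equation}

\subsubsection{Finite time Lyapunov exponents (FTLE)}

A $2\times2$ matrix of determinant one has the same norm as its inverse. The
FTLE $\lambda$ over $[0,t]$ of the trajectory that ends at $y$ is therefore
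given by $e^{\lambda t}=\|\nabla X_t(y)\|$. In an expression such as
$e^{\lambda s}$, the exponent is always taken over $[0,s]$.

The advected coordinate $\Phi_s=n\cdot X_s$ labels the material lines that
start parallel to the contact line. Along the trajectory that passes through
$y$ at time $s$ we define
\begin{equation}\label{E:q}
q_\sigma(y)=(\nabla\Phi_\sigma)(X_{s,\sigma}(y)),\qquad \rho_\sigma=|q_\sigma| .
\end{equation}
Then $\dot q=-(\nabla u)^Tq$ and $q_0=n$, so $|d\ln\rho/d\sigma|\le S$. The
number $\rho_\sigma$ is the factor by which such a line has been stretched. It
is at most $e^{\lambda\sigma}$, and its values for the two choices of $n$ add
up to at least $e^{\lambda\sigma}$.

\subsection{The lamellar model}

Given a stretching history $\rho$, let $U[\rho](\sigma,\xi)$ be the
$2\pi$-periodic solution of
\begin{equation}\label{E:lam}
\partial_\sigma U_i=\kappa d_i\rho_\sigma^2\,\partial_\xi^2U_i+f_i(U),
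\qquad U(0,\xi)=C^0(\xi).
\end{equation}
The lamellar field uses, at each point, the history of the parcel found there:
\begin{equation}\label{E:clam}
C^\lam(s,y)=U[\rho(y)]\big(s,\Phi_s(y)-\zeta\big).
\end{equation}

\subsection{The ensemble analysis}

The offset $\zeta$ is uniform on the circle and $n$ is either coordinate vector
with probability $1/2$, independently of each other and of the flow. This
expresses that the contact line is placed arbitrarily. It changes nothing if
the flow statistics are invariant under translations and under the exchange of
the axes. We write $\mathbb E_\zeta$ for the average over $\zeta$. Brackets
denote the average over the flow, $\zeta$ and $n$, and also over position for
quantities attached to a trajectory. By stationarity, $X_{s,\sigma}$ has the
same law as $X_{s-\sigma}$.

Whenever $\Lambda$, $\lambda_1$ or $T_*$ appears, we assume that the limits
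\begin{equation}\label{E:Lambda}
\Lambda(p)=\lim_{t\to\infty}\frac1t\ln\langle e^{p\lambda t}\rangle,\qquad p\ge0,
\end{equation}
exist and that $\lambda_1=\Lambda(1)>0$. Their existence follows from the large
deviation form of the FTLE distribution used in \cite{ABB}. The function
$\Lambda$ is convex and nondecreasing. With $\lambda_*\ge\lambda_1$ its right
derivative at $p=1$, we set
\begin{equation}\label{E:Tstar}
T_*=\frac{\ln(1/\kappa)}{2\lambda_*}.
\end{equation}

\section{Theoretical results}

We fix $K\ge1$ and $0<\eta<1/4$. All times are at most $K\ln(1/\eps)$, and
$\eps$ is small. The constants in $\lesssim$ may depend on the ensemble of
flows, on $Q$, $d_*$ and $\mu$, and on fixed parameters such as $K$ and $\eta$.
They do not depend on $\kappa$ or on time, and they depend on $f$ only through
$\mu$ and $Q$. When $\mu=0$ the rate constants may thus be arbitrarily large.

We first control the flow on discs slightly larger than the diffusive scale
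(III.A), and then a single lamella (III.B). These are combined in III.C. The
last two subsections treat one bimolecular reaction.

\subsection{Stretching near the diffusive scale}

Let $\D$ be a disc of radius $r=\eps^{1-\eta}$ at time $s$, and $\D'$ the
concentric disc of radius $r/2$. We call $\D$ \emph{tame down to} $\sigma_0$ if
\[
\|\nabla X_{s,\sigma}\|\le\eps^{-1+2\eta}\quad\text{on $\D$, for all }
\sigma\in[\sigma_0,s],
\]
and \emph{tame} if this holds with $\sigma_0=0$. The images of such a disc stay
within $\eps^\eta$ of the trajectory of its center. The flow need not be nearly
linear on it, because a small bend can be amplified later. It is, however,
nearly a polynomial of bounded degree.

\begin{lemma}\label{L:poly}
There is an integer $N$, depending only on $K$, $\eta$ and $S$, with the
following property. Let $g=\nabla X_{s,\sigma}$ on a disc that is tame down to
$\sigma$, or let $g=q_\sigma$, $\sigma\le s$, on a tame disc. With
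$g^*=\sup_\D|g|$,
\begin{align}
|g(y)-g(y')|&\lesssim\big(|y-y'|/r+\eps\big)\,g^*
&&(y,y'\in\D),\label{E:osc}\\
\operatorname{area}\{y\in\D:|g(y)|\le\delta g^*\}
&\lesssim\delta^{1/N}\operatorname{area}\D
&&(\eps\le\delta\le1).\label{E:sub}
\end{align}
In particular $|g|\gtrsim g^*$ on at least half of $\D'$.
\end{lemma}

\begin{proof}
Put $b=\eps^{\eta/2}$ and cut $[\sigma,s]$ into $I=\lceil2SK/\eta\rceil$ equal
intervals. Then $X_{s,\sigma}=F_I\circ\dots\circ F_1$, and \eqref{E:deriv} gives
$\|\nabla^lF_j\|\lesssim b^{-l}$. Let $\widehat F_j$ be the Taylor polynomial of
$F_j$, of degree $R\ge2I$, at the corresponding point of the central
trajectory. Within a distance $2b^2$ of that point,
\[
|F_j-\widehat F_j|\lesssim b^{R+1},\qquad
\|\nabla F_j-\nabla\widehat F_j\|\lesssim b^{R-1}.
\]
The true images of $\D$ stay within $b^2$ of the central trajectory. Each step
multiplies an existing error by $O(b^{-1})$, so by induction
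\[
|\widehat F_j\circ\dots\circ\widehat F_1-F_j\circ\dots\circ F_1|
\lesssim b^{R+2-j}\quad\text{on }\D .
\]
This is much smaller than $b^2$, so the polynomial images stay where the Taylor
bounds apply. In the chain rule, each of the $I$ factors has size $O(b^{-1})$
and is changed by $O(b^{R-1}+b^{-2}b^{R+3-j})=O(b^{R-I})$. Hence
$\nabla X_{s,\sigma}$ is within $O(b^{R-2I})$ of a polynomial of degree at most
$R^I$. We choose $R$ so that $b^{R-2I}\le\eps^{SK+3}$.

Next, $q_\sigma=(\nabla X_{s,\sigma})^{-T}(\nabla X_s)^Tn$. The inverse of a
$2\times2$ matrix of determinant one is linear in its entries, and both factors
are bounded by $\eps^{-1}$ on a tame disc. So $q_\sigma$ is within
$O(\eps^{SK+2})$ of a polynomial of degree at most $N=2R^I$.

Since $\|\nabla X_{s,\sigma}\|\ge1$ and $|q_\sigma|\ge\eps^{SK}$, in both cases
$g$ is within $\eps g^*$ of a polynomial of degree at most $N$. A real
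polynomial $\mathcal P$ of that degree satisfies
$\sup_\D|\nabla\mathcal P|\le c_Nr^{-1}\sup_\D|\mathcal P|$, by equivalence of
norms. It also satisfies the Remez-type inequality \cite{BG}
\[
\operatorname{area}\{y\in\D:|\mathcal P|\le\delta\sup\nolimits_\D|\mathcal P|\}
\le8\,\delta^{1/N}\operatorname{area}\D .
\]
Applying the first bound to every component and the second to the largest one
gives \eqref{E:osc} and \eqref{E:sub}.
\end{proof}

The lemma also shows that discs which are not tame are rare. Let $i(\D)$ be the
smallest integer in $[0,s]$ down to which $\D$ is tame. If $i=i(\D)>0$, then
$\D$ is not tame down to $i-1$, so
\begin{equation}\label{E:stop}
\sup_\D\|\nabla X_{s,i}\|\ge e^{-S}\eps^{-1+2\eta}.
\end{equation}
By Lemma~\ref{L:poly}, $\eps\|\nabla X_{s,i}\|\gtrsim\eps^{2\eta}$ on half of
$\D'$. Let $W_s$ be the fraction of the domain occupied by the centers of discs
that are not tame. Averaging over the center gives, for every $p>0$,
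\begin{equation}\label{E:wild}
W_s\lesssim\eps^{-2\eta p}\sum_{i=0}^{\lfloor s\rfloor}
\overline{\min(1,\eps\|\nabla X_{s,i}\|)^p}.
\end{equation}

\subsection{Lagrangian evolution of a lamella}

For functions of $\xi$, $\|\cdot\|$ is the $L^1$ norm on the circle and $\TV$
is the total variation. The following quantity bounds the thickness of a
lamella in the coordinate $\xi$:
\begin{equation}\label{E:H}
H_s=\eps\sum_{j=0}^{\lfloor s\rfloor}e^{\mu(s-j)}\rho_j .
\end{equation}
Note that $H_s\ge\eps$ and $H_s\gtrsim\eps\rho_s$.

\begin{lemma}\label{L:lam}
Let $\rho_0=1$, $|d\ln\rho/d\sigma|\le S$ and $U=U[\rho]$. Then
\begin{equation}\label{E:ab}
\|U(s)-C^0\|\lesssim H_s,\qquad \eps\rho_s\TV(U(s))\lesssim H_s .
\end{equation}
If another history satisfies $|\rho'-\rho|\le\delta\rho$ on $[0,s]$, then
\begin{equation}\label{E:c}
\|U[\rho'](s)-U(s)\|\lesssim(1+s)\,\delta H_s .
\end{equation}
\end{lemma}

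\begin{proof}
The estimate \eqref{E:contr} holds for \eqref{E:lam} as well. Applied to
translates, it shows that $\TV$ grows at most like $e^{\mu\sigma}$.

\emph{Doubling the variables.} Let $U$ and $U'$ solve the lamellar equations
with histories $\rho$ and $\rho'$ and any data in $Q$. The difference
$U_i(\xi)-U_i'(\xi')$ is annihilated by $\partial_\xi\partial_{\xi'}$. Its
diffusion term can therefore be written with the operator
\[
\kappa d_i\big(\rho^2\partial_\xi^2+2\chi_i\rho\rho'\partial_\xi\partial_{\xi'}
+\rho'^2\partial_{\xi'}^2\big),
\]
which is degenerate elliptic for any $\chi_i\in[-1,1]$. We apply Kato's
inequality and \eqref{E:sign}, and integrate along $\xi-\xi'=h$. With
$w_i(\sigma,h)=\|U_i(\sigma,\cdot+h)-U_i'(\sigma,\cdot)\|$ and $w=\sum_iw_i$,
we obtain in the sense of distributions
\begin{equation}\label{E:double}
\partial_\sigma w\le\kappa\sum_id_i(\rho^2+\rho'^2-2\chi_i\rho\rho')\,
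\partial_h^2w_i+\mu w .
\end{equation}

\emph{One time step.} Suppose that $U=U'$ at time $\sigma_0$, and let
$\sigma_0\le\sigma_1\le\sigma_0+1$. Put
$\ell=\eps\sup_{[\sigma_0,\sigma_1]}|\rho-\rho'|$ and take $\chi_i=1$. The weight
$\psi(h)=e^{-|h|/\ell}/2\ell$ satisfies $\psi''\le\psi/\ell^2$, so
\eqref{E:double} shows that $\int\psi w\,dh$ grows at a rate of at most
$1+\mu$. Moreover $w(\sigma_0,h)\le|h|\TV(U(\sigma_0))$ and
$w(\sigma_1,0)\le w(\sigma_1,h)+|h|\TV(U(\sigma_1))$. Hence
\begin{equation}\label{E:kuz}
\|U(\sigma_1)-U'(\sigma_1)\|\lesssim
\eps\sup_{[\sigma_0,\sigma_1]}|\rho-\rho'|\;\TV(U(\sigma_0)).
\end{equation}

\emph{First bound in \eqref{E:ab}.} Since $f(C^\pm)=0$, the profile $C^0$ is a
steady solution for $\rho'=0$. By \eqref{E:kuz}, the solution with history
$\rho$ that starts from $C^0$ at time $j$ moves by $O(\eps\rho_j)$ within one
time unit. Propagating these errors with \eqref{E:contr} and summing over $j$
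gives the bound.

\emph{Second bound in \eqref{E:ab}.} It is immediate for $s\le1$. For $s>1$,
take $U'=U$ and $\chi_i=1-2d_*/d_i$. All species then have the same coefficient
in \eqref{E:double}:
\[
\partial_\sigma w\le4\kappa d_*\rho^2\partial_h^2w+\mu w,\qquad w(\sigma,0)=0 .
\]
The first bound gives $w(s-1,h)\lesssim H_s+h$ for $h>0$. By the comparison
principle on the half-line $h>0$,
\[
w(s,h)\lesssim h+H_s\operatorname{erf}\big(h/2\sqrt{\vartheta}\big),\qquad
\vartheta=4\kappa d_*\int_{s-1}^s\rho^2\,d\sigma\gtrsim\eps^2\rho_s^2 .
\]
Dividing by $h$ and letting $h\to0$ yields
$\TV(U(s))\lesssim1+H_s/\eps\rho_s$, as required.

\emph{The bound \eqref{E:c}.} By \eqref{E:kuz} and \eqref{E:ab}, evolving
$U(j)$ for at most one time unit with $\rho'$ instead of $\rho$ makes an error
$O(\delta H_j)$. We propagate it with \eqref{E:contr} for the history $\rho'$,
use $e^{\mu(s-j)}H_j\le H_s$, and sum over $j$.
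\end{proof}

\subsection{Accuracy of the lamellar model}

\begin{theorem}\label{T:main}
Let $M_p(t)=\sup_{0\le s\le t}e^{\mu(t-s)}\langle e^{p\lambda s}\rangle$.

(a) There is $\gamma>0$, depending only on $K$, $\eta$ and $S$, such that for
every $p\ge1$ and $t\le K\ln(1/\eps)$,
\begin{equation}\label{E:main}
\big\langle\overline{|C-C^\lam|}\big\rangle(t)\lesssim
\eps^{1+\gamma}M_1(t)+\eps^{p(1-3\eta)}M_p(t).
\end{equation}

(b) Suppose that $\mu\le\lambda_1$, and let $\theta<1$. There is $\gamma>0$
such that
\begin{equation}\label{E:mainb}
\big\langle\overline{|C-C^\lam|}\big\rangle(t)\lesssim
\kappa^{\frac12+\gamma}e^{\lambda_1t}\qquad\text{for }t\le\theta T_* .
\end{equation}
If $\mu>\lambda_1$, the same holds for some $\theta>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: plane waves.} Let $y_\tau$ be the trajectory through $y$ at time
$s$, with its $q_\tau$ and $\rho_\tau$. The function
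\[
V_y(\tau,x)=U[\rho]\big(\tau,\ \Phi_s(y)-\zeta+q_\tau\cdot(x-y_\tau)\big)
\]
depends only on that trajectory. Because $\dot q=-(\nabla u)^Tq$, it solves
\eqref{E:pde} exactly in $\mathbb R^2$ for the linearized velocity
$\tilde u=u(y_\tau)+\nabla u(y_\tau)(x-y_\tau)$. We measure its distance to the
lamellar field by
\[
E_s(y)=\int_{\mathbb R^2}e^{-|z|}\;\mathbb E_\zeta
\big|C^\lam-V_y\big|(s,y+\eps z)\,dz\lesssim1 .
\]

\emph{Step 2: one time step.} Let $s\le s'\le s+1$, and let $\widetilde C$
solve \eqref{E:pde} with $\widetilde C(s)=C^\lam(s)$. Write $x=y_\tau+\eps z$
and use \eqref{E:kato} for $\widetilde C$ and $V_y$ with
\[
\psi=\exp\big(-e^{S(\tau-s)}\sqrt{1+|z|^2}\,\big).
\]
Along the flow $|\dot z|\le S|z|$, so $(\partial_\tau+u\cdot\nabla)\psi\le0$.
Also $\kappa\nabla^2\psi\le e^{2S}\psi$ and $\psi\le e^{-|z|}$, while
$\psi\gtrsim1$ for $|z|\le1$. For the last term of \eqref{E:kato}, we have
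$|u-\tilde u|\lesssim\eps^2|z|^2$ and, by \eqref{E:ab},
\[
\mathbb E_\zeta|\nabla V_y|\lesssim\rho_\tau\TV(U(\tau))\lesssim H_s(y)/\eps .
\]
Gronwall's inequality, together with the boundedness of $Q$, gives
\[
\int_{|z|\le1}\mathbb E_\zeta|\widetilde C-V_y|(s',y_{s'}+\eps z)\,dz
\lesssim E_s(y)+\min(1,\eps H_s(y)).
\]
Replacing $V_y$ by $C^\lam$ on the left costs $O(E_{s'}(y_{s'}))$. We average
over $y$ and use the preservation of area:
\begin{equation}\label{E:step}
\mathbb E_\zeta\overline{|\widetilde C-C^\lam|}(s')\lesssim
\overline{E_s}+\overline{E_{s'}}+\overline{\min(1,\eps H_s)} .
\end{equation}

\emph{Step 3: the size of $E_s$.} Let $\D$ be tame, and let $H^*$ be
\eqref{E:H} with $\rho_j$ replaced by $q_j^*=\sup_\D|q_j|$. Take $y\in\D'$ and
$y'=y+\eps z$. The range $|z|>\eps^{-\eta/2}$ contributes $O(\eps^2)$ to
$E_s(y)$, which is $O(\eps H^*)$. For smaller $|z|$ we have $y'\in\D$ and
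\begin{equation}\label{E:diff}
2\pi\,\mathbb E_\zeta|C^\lam-V_y|(s,y')=
\big\|U[\rho(y')](s,\cdot+\varphi)-U[\rho(y)](s,\cdot)\big\|,
\end{equation}
where $\varphi=\Phi_s(y')-\Phi_s(y)-\nabla\Phi_s(y)\cdot(y'-y)$. Since
$\nabla\Phi_s=q_s$, \eqref{E:osc} gives
\begin{equation}\label{E:small}
|q_\sigma(y')-q_\sigma(y)|\lesssim\eps^{\eta/2}q_\sigma^*\quad(\sigma\le s),
\qquad|\varphi|\lesssim\eps^{1+\eta/2}|z|\,q_s^* .
\end{equation}
Comparing both profiles with $C^0$ by \eqref{E:ab}, we see that \eqref{E:diff}
is always $O(H^*)$.

Call $y$ regular if $|q_j(y)|\ge\eps^{\eta/4}q_j^*$ for all integers $j\le s$.
Then $\rho_\sigma(y)\gtrsim\eps^{\eta/4}q_\sigma^*$ for all real $\sigma\le s$.
By \eqref{E:small}, we may use \eqref{E:c} with $\delta\lesssim\eps^{\eta/4}$,
and $|\varphi|\lesssim\eps^{\eta/4}|z|\,\eps\rho_s(y)$. The second bound in
\eqref{E:ab} controls the effect of this shift on $U[\rho(y)]$. So at regular
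points \eqref{E:diff} is $O\big((1+s+|z|)\eps^{\eta/4}H^*\big)$. By
\eqref{E:sub}, the other points fill a fraction $O((1+s)\eps^{\eta/4N})$ of
$\D'$. The average of $E_s$ over $\D'$ is therefore
\[
O\Big(\min\big(1,(1+s)\eps^{\eta/4N}H^*\big)\Big).
\]
Lemma~\ref{L:poly}, applied to the largest term of $H^*$, gives
$H^*\lesssim(1+s)H_s$ on half of $\D'$. We now average over the center of $\D$,
using $E_s\lesssim1$ on discs that are not tame. With $\gamma_0=\eta/8N$, which
absorbs the powers of $1+s$,
\begin{equation}\label{E:E}
\overline{E_s}\lesssim\overline{\min(1,\eps^{\gamma_0}H_s)}+W_s .
\end{equation}

\emph{Step 4: summation.} Let $t_j=\min(j,t)$ for $0\le j\le\lceil t\rceil$.
The fields $C$ and $C^\lam$ agree at time zero. Propagating the errors
\eqref{E:step} with \eqref{E:contr}, we find for each member of the ensemble
\begin{equation}\label{E:det}
\mathbb E_\zeta\overline{|C-C^\lam|}(t)\lesssim\sum_je^{\mu(t-t_j)}
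\Big[\overline{\min(1,\eps^{\gamma_0}H_{t_j})}+W_{t_j}\Big].
\end{equation}
We have $\langle H_s\rangle\le(1+s)\eps M_1(s)$. By \eqref{E:wild} and
stationarity, $\langle W_s\rangle\lesssim(1+s)\eps^{p(1-2\eta)}M_p(s)$. Finally
$e^{\mu(t-s)}M_p(s)\le M_p(t)$. This proves (a) with $\gamma=\gamma_0/2$.

\emph{Step 5: proof of (b).} By the definition of $\lambda_*$, we can choose
$p\in(1,2]$ so that
\[
\gamma_1=p-1-\theta\,[\Lambda(p)-\lambda_1]/\lambda_*>0 .
\]
Then
\begin{equation}\label{E:margin}
\eps^pe^{\Lambda(p)t}\le\eps^{1+\gamma_1}e^{\lambda_1t}
\qquad\text{for }t\le\theta T_* .
\end{equation}
Since $\mu\le\lambda_1\le\Lambda(p)$, we have
$M_p(t)\lesssim\eps^{-\delta}e^{\Lambda(p)t}$ and
$M_1(t)\lesssim\eps^{-\delta}e^{\lambda_1t}$ for every $\delta>0$. We use (a)
with $3p\eta<\gamma_1/2$, and then take $\delta$ small. If $\mu>\lambda_1$, we
use (a) with $p=2$, $\eta=1/12$ and the bound $M_p(t)\le e^{(\mu+pS)t}$, and
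take $\theta$ small.
\end{proof}

Averaging \eqref{E:clam} over $\zeta$ removes all reference to position. In the
range of (b), the mean concentrations are thus
\begin{equation}\label{E:mean}
\langle\overline{C}\rangle(t)=
\Big\langle\frac1{2\pi}\int_{-\pi}^{\pi}U[\rho](t,\xi)\,d\xi\Big\rangle
+O\big(\kappa^{\frac12+\gamma}e^{\lambda_1t}\big).
\end{equation}
For fixed kinetics, $f$ is Lipschitz and $d\overline C/dt=\overline{f(C)}$.
The instantaneous chemical speed of every species is then given by the same
formula with $f(U)$ in place of $U$, and with an error of the same order.

\subsection{The limit of infinite chemistry with unequal diffusions}

From now on we consider $A+B\to$ product with rate constant $k$, so that
$\mu=0$. We take $C^+=(A_0,0)$ and $C^-=(0,B_0)$, where $A_0,B_0>0$ need not be
equal. The mean concentration of product is $P=A_0/2-\overline{C_A}$. The
function $\Psi(x)=e^{-x^2}/\erfc x$ increases from $0$ to $\infty$, so the
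equations
\begin{equation}\label{E:J}
J=A_0\sqrt{d_A}\;\Psi\big(\beta/\sqrt{d_A}\big)
=B_0\sqrt{d_B}\;\Psi\big(-\beta/\sqrt{d_B}\big)
\end{equation}
determine $\beta$ and $J$. Let $L_0=4\pi$ be the initial length of the contact
line, $\mathcal A=4\pi^2$ the area of the domain, and
$\Theta=\int_0^t\rho_\sigma^2\,d\sigma$.

\begin{theorem}\label{T:fast}
Let $\theta<1$ and $1\le t\le\theta T_*$. There is $\gamma>0$, independent of
$t$ and $\kappa$, such that every limit point $P_\infty$ of
$\langle P(t)\rangle$ as $k\to\infty$ satisfies
\begin{equation}\label{E:fast}
P_\infty=\big(1+O(\kappa^\gamma)\big)\,
\frac{2JL_0}{\sqrt\pi\,\mathcal A}\,\sqrt\kappa\,\big\langle\sqrt\Theta\big\rangle .
\end{equation}
\end{theorem}

\begin{proof}
The error in \eqref{E:mean} is uniform in $k$, so it suffices to pass to the
limit in \eqref{E:lam}. This is a standard fast reaction limit \cite{CH}, and
we recall the argument. Both $\TV(U)$ and $k\iint U_AU_B$ are bounded uniformly
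in $k$, and the equation for $U_A-U_B$ does not contain $k$. Hence $U_A-U_B$ is
precompact in $C([0,t];L^1)$ and $U_AU_B\to0$. In the time
$\vartheta=\kappa\Theta$, any limit $\phi$ is the unique bounded weak solution
of
\begin{equation}\label{E:stefan}
\partial_\vartheta\phi=\partial_\xi^2(d_A\phi^+-d_B\phi^-)
\end{equation}
with the step initial data, and $U_A\to\phi^+$. The lamellar product is
monotone in time and its limit is continuous. It therefore converges at every
time, to a bounded function $\Pi(\kappa\Theta)$.

On the whole line, \eqref{E:stefan} has Danckwerts' similarity solution
\cite{Danckwerts}, with a front at $\xi=2\beta\sqrt\vartheta$. To the right and
to the left of the front, respectively,
\[
\phi=A_0\Big[1-\frac{\erfc(\xi/2\sqrt{d_A\vartheta})}{\erfc(\beta/\sqrt{d_A})}\Big],
\qquad
\phi=-B_0\Big[1-\frac{\erfc(-\xi/2\sqrt{d_B\vartheta})}{\erfc(-\beta/\sqrt{d_B})}\Big].
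\]
Equation \eqref{E:J} states that both fluxes into the front equal
$J/\sqrt{\pi\vartheta}$. The front has thus produced $2J\sqrt{\vartheta/\pi}$.

For small $\vartheta$, join two such fronts by a cutoff in the middle of each
stripe, where the equation is linear and the solutions are nearly constant. The
result solves the periodic problem up to a residual $O(e^{-c/\vartheta})$.
Equation \eqref{E:stefan} is an $L^1$ contraction and $\Pi$ is bounded, so
\[
\Big|\Pi(\vartheta)-\frac{2JL_0}{\sqrt\pi\,\mathcal A}\sqrt\vartheta\Big|
\lesssim\vartheta^{p/2}\qquad(\vartheta\ge0,\ 1\le p\le2).
\]
With $p$ as in \eqref{E:margin},
$\langle(\kappa\Theta)^{p/2}\rangle\lesssim(1+t)\eps^pM_p(t)
\lesssim\eps^{1+\gamma_1/2}e^{\lambda_1t}$. On the other hand,
\[
\langle\sqrt\Theta\rangle\gtrsim\langle\rho_t\rangle\gtrsim
\langle e^{\lambda t}\rangle\gtrsim\eps^\delta e^{\lambda_1t}
\]
for every $\delta>0$. Both errors are therefore smaller than the main term by a
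power of $\kappa$.
\end{proof}

The time derivative of the main term in \eqref{E:fast} is
\[
\frac{JL_0}{\sqrt\pi\,\mathcal A}\sqrt\kappa\,
\big\langle\rho_t^2/\sqrt\Theta\big\rangle .
\]
For $d_A=d_B=1$ and $A_0=B_0$ we have $J=A_0$. If the singular vectors are then
frozen in time, this is the expression of \cite{ABB}, read as the rate of
formation of the product. Theorem~\ref{T:fast} shows that the freezing is not
needed, and that unequal diffusions change only the constant $J$.

\subsection{The end of the initial regime}

Beyond $T_*$ we no longer obtain the prefactor, but the power of $\kappa$ can
still be found. Define
\begin{equation}\label{E:Y}
Y(t)=\sup_{0\le s\le t}\big\langle\min(1,\sqrt\kappa\,e^{\lambda s})\big\rangle .
\end{equation}

\begin{theorem}\label{T:late}
Fix $k_0>0$. Uniformly in $k\ge k_0$ and $2\le t\le K\ln(1/\eps)$,
\begin{equation}\label{E:late}
\eps^{3\eta}\,Y(t)\lesssim\langle P(t)\rangle\lesssim\eps^{-3\eta}\,Y(t).
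\end{equation}
If the FTLE satisfy a large deviation principle with a convex Cram\'er function
$G$, then for $t=c\ln(1/\kappa)$, with any fixed $c>0$,
\begin{equation}\label{E:law}
\langle P(t)\rangle=\kappa^{o(1)}\min_{0\le p\le1}\kappa^{p/2}e^{\Lambda(p)t}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Upper bound.} The purely advected field $C^0(\Phi_t-\zeta)$ contains no
product, so \eqref{E:ab} gives
\[
\mathbb E_\zeta P\lesssim\mathbb E_\zeta\overline{|C-C^\lam|}
+\overline{\min(1,H_t)} .
\]
Since $\mu=0$, $\min(1,H_s)\le\sum_j\min(1,\eps\rho_j)$. Using \eqref{E:det},
and \eqref{E:wild} with $p=1$, we obtain
$\langle P\rangle\lesssim t^2\eps^{-2\eta}Y$.

\emph{Lower bound, first step: the product controls a dissipation.} Let
$\alpha_A$ and $\alpha_B$ solve \eqref{E:pde} without reaction, starting from
$C_A(0)/A_0$ and $C_B(0)/B_0$. The differences $A_0\alpha_A-C_A$ and
$B_0\alpha_B-C_B$ are nonnegative and have mean $P$. Hence
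\[
A_0B_0\,\overline{\alpha_A\alpha_B}\le\overline{C_AC_B}+(A_0+B_0)P .
\]
Since $dP/dt=k\,\overline{C_AC_B}$, it follows that
$\int_{t-1}^t\overline{\alpha_A\alpha_B}\,ds\lesssim P(t)$. Write
$\alpha=\alpha_A$. Pointwise,
\[
\alpha(1-\alpha)\le\alpha\alpha_B+(1-\alpha)(1-\alpha_B),
\]
and the shift $\zeta\to\zeta+\pi$ exchanges the two terms on the right. The
quantity
\[
\mathcal E(s)=\overline{\alpha(1-\alpha)}
=2\kappa d_A\int_0^s\overline{|\nabla\alpha|^2}\,d\sigma
\]
is nondecreasing. We conclude that
\begin{equation}\label{E:PE}
\langle\mathcal E(t-1)\rangle\lesssim\langle P(t)\rangle .
\end{equation}

\emph{Second step: the dissipation controls the separation of parcels.} Let
$\mathcal E_j=\mathcal E(j)-\mathcal E(j-1)$. Choose a time in $(j-1,j)$ at
which $\kappa\|\nabla\alpha\|_2^2\lesssim\mathcal E_j$, and let $v_j$ be the
purely advected field that equals $\alpha$ at that time. On $[j-1,j]$ we have
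$\kappa\|\nabla v_j\|_2^2\lesssim\mathcal E_j$ and
\[
\frac{d}{d\sigma}\|\alpha-v_j\|_2^2
=-2\kappa d_A\int\nabla\alpha\cdot(\nabla\alpha-\nabla v_j).
\]
Integrating forward and backward gives
$\|\alpha-v_j\|_2^2\lesssim\mathcal E_j$ on the whole interval.

Let $\alpha^0$ be the purely advected field that starts from $\alpha(0)$.
Advection preserves the $L^2$ norm, so at time $j$
\[
\|\alpha^0-v_j\|_2\lesssim\sum_{i\le j}\sqrt{\mathcal E_i}
\le\sqrt{j\,\mathcal E(j)} .
\]
With the bound on $\nabla v_j$, this gives for any unit vector $\mathbf e$
\begin{equation}\label{E:shift}
\|\alpha^0(j,\cdot+\eps\mathbf e)-\alpha^0(j,\cdot)\|_2^2\lesssim j\,\mathcal E(j).
\end{equation}
For two points whose labels $\Phi_j$ differ by $h$, the $\zeta$-average of the
squared difference of $\alpha^0$ is
$\operatorname{dist}(h,2\pi\mathbb Z)/\pi$. Summing over coordinate vectors $n$
and $\mathbf e$, define
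\[
Z_{j,i}(y)=\sum_{n,\mathbf e}\operatorname{dist}
\big(n\cdot[X_{j,i}(y+\eps\mathbf e)-X_{j,i}(y)],\,2\pi\mathbb Z\big).
\]
Stationarity and \eqref{E:shift} give
$\langle Z_{j,i}\rangle\lesssim j\langle\mathcal E(j)\rangle$ for $0\le i<j$.

\emph{Third step: the separation controls the FTLE.} Take a disc $\D$ with
center $y_0$ at an integer time $j\ge1$. Let $i=i(\D)$, which is less than $j$,
and let $g=\nabla X_{j,i}$. Then $\eps g^*\le1$ by tameness. We also have
\[
\eps g^*\gtrsim\eps^{2\eta}\min(1,\eps\|\nabla X_j(y_0)\|),
\]
trivially if $i=0$ and by \eqref{E:stop} otherwise. For $y\in\D'$,
\eqref{E:osc} shows that the increments in $Z_{j,i}$ equal
$\eps\,n\cdot g(y)\mathbf e+O(\eps^{1+\eta}g^*)$, and their modulus is at most
one. By Lemma~\ref{L:poly}, $Z_{j,i}\gtrsim\eps g^*$ on half of $\D'$.
Averaging over $y_0$ and summing over $i$,
\[
\langle\min(1,\eps e^{\lambda j})\rangle\lesssim
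\eps^{-2\eta}j^2\langle\mathcal E(j)\rangle .
\]
Every $s\in[0,t]$ is within two time units of an integer $j\in[1,t-1]$, and the
left side changes by a factor of at most $e^{2S}$ over such an interval. With
\eqref{E:PE}, this completes the proof of \eqref{E:late}.

\emph{Proof of \eqref{E:law}.} The inequality $\min(1,x)\le x^p$ for
$0\le p\le1$ gives the upper bound on $Y$. For the lower bound, take $s=t$ in
\eqref{E:Y} and recall that $\lambda\in[0,S]$. By Varadhan's lemma \cite{DZ},
$\Lambda(p)=\max_\lambda[p\lambda-G(\lambda)]$, and the ratio
$\ln\langle\min(1,\eps e^{\lambda t})\rangle/\ln(1/\kappa)$ tends to
\[
\max_\lambda\min_{0\le p\le1}\big[p(c\lambda-\tfrac12)-cG(\lambda)\big]
=\min_{0\le p\le1}\big[c\Lambda(p)-\tfrac p2\big].
\]
The minimax theorem applies because the bracket is concave in $\lambda$ and
linear in $p$. Since $\eta$ is arbitrary, \eqref{E:law} follows.
\end{proof}

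Two consequences follow. First, for $2\le t\le\theta T_*$, the inequality
$\min(1,x)\ge x-x^p$ and \eqref{E:margin} give
$Y(t)=\kappa^{1/2+o(1)}e^{\lambda_1t}$. The error in \eqref{E:mean} is thus
smaller than the product by a power of $\kappa$. The lamellar model gives
$\langle P\rangle$ with a relative error that tends to zero, uniformly in
$k\ge k_0$.

Second, suppose that $\Lambda$ is differentiable. The minimum in \eqref{E:law}
is attained at $p=1$ up to $T_*$. Afterwards the minimizer solves
\begin{equation}\label{E:p}
2t\,\Lambda'(p)=\ln(1/\kappa),
\end{equation}
until it reaches $p=0$ at the time $\ln(1/\kappa)/2\Lambda'(0)$. For
$t=\theta T_*$ with $\theta>1$, the minimum is smaller than
$\kappa^{1/2}e^{\lambda_1t}$ by a power of $\kappa$. Formula \eqref{E:fast}
then overestimates the product by such a power, so its range cannot be
extended past $T_*$. The exponent $p/2$ of $\kappa$ decreases from $1/2$ to
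$0$, which is the kind of behavior proposed in \cite{Tan}.

\section{Concluding remarks}

We have analyzed initially segregated reactants in a smooth stationary flow,
without reducing the chemistry to a passive tracer. The stretching histories of
the parcels determine the following quantities.

\begin{itemize}
\item \textbf{The concentration fields.} If $\mu\le\lambda_1$, the lamellar
model is accurate in the mean to $O(\kappa^{1/2+\gamma}e^{\lambda_1t})$ up to
any fixed fraction of $T_*$. This covers parallel bimolecular reactions with
any rate constants, and competitive-consecutive reactions with
$k_1\max(A_0,B_0)\le\lambda_1$. For all other kinetics with an invariant box,
the bound holds on a shorter logarithmic interval.

\item \textbf{The product of a fast reaction.} It is given by \eqref{E:fast},
in which the diffusion ratio and the initial concentrations enter only through
the constant $J$.

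\item \textbf{The duration of the initial regime.} For one bimolecular reaction
and differentiable $\Lambda$, it is $T_*$, whatever the fixed rate constant and
diffusion ratio. The relevant stretching rate is $\Lambda'(1)$, that of the
rare trajectories which carry the length of the contact line. The product at
that time is $\kappa^{(1-\lambda_1/\lambda_*)/2+o(1)}$, which tends to zero
whenever $\lambda_*>\lambda_1$. Its later growth follows \eqref{E:law}.
\end{itemize}

These results have limitations. They concern averages over the position of an
initially straight contact line. They assume uniform bounds on the velocity
derivatives, which excludes Gaussian white-noise forcing. The exponent $\gamma$
produced by the proof is very small, so the bounds are not meant for use at
moderate P\'eclet numbers. For infinite chemistry we have controlled the
product, but not its instantaneous time derivative.

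Two questions remain open. Is the condition $\mu\le\lambda_1$ needed for the
lamellar model to last until $T_*$, or does the model survive that long for
fast competitive-consecutive reactions? And what is the prefactor in
\eqref{E:law} after $T_*$, when one expects the large scales of the flow to
matter?

\end{document}
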